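\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Minkowski inequality]{A short proof of the Minkowski inequality in the Anti-deSitter-Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the Minkowski inequality of Brendle, Hung, and Wang, including the case of equality, in every dimension $n \geq 3$. The argument rests on a linear differential inequality along the inverse mean curvature flow, which comes from the Cauchy-Schwarz inequality and the isoperimetric inequality in $\mathbb{R}^n$. It needs neither the Heintze-Karcher inequality, nor Beckner's inequality, nor any information on the curvature of the flow as $t \to \infty$.
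\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 3$ and $\omega = |S^{n-1}|$. Minkowski's inequality \cite{Minkowski} bounds the total mean curvature of a closed convex hypersurface $\Sigma \subset \mathbb{R}^n$ in terms of its area:
\[\int_\Sigma H \, d\mu \geq (n-1) \, \omega^{\frac{1}{n-1}} \, |\Sigma|^{\frac{n-2}{n-1}}.\]
Guan and Li \cite{Guan-Li} showed that it is enough for $\Sigma$ to be star-shaped and mean convex. Brendle, Hung, and Wang \cite{BHW} found the corresponding inequality in the Anti-deSitter-Schwarzschild manifold, and our purpose is to give a simpler proof of their result.

Given $m \geq 0$, define $s_0 \geq 0$ by $s_0^n + s_0^{n-2} = m$. The AdS-Schwarzschild manifold is $M = S^{n-1} \times [s_0,\infty)$ with the metric
\[\bar{g} = f^{-2} \, ds \otimes ds + s^2 \, \sigma, \qquad f = \sqrt{1 + s^2 - m \, s^{2-n}},\]
where $\sigma$ is the round metric. For $m > 0$, the horizon $\partial M = \{s = s_0\}$ is a minimal hypersurface. For $m = 0$, we obtain hyperbolic space in polar coordinates, and we put $|\partial M| = 0$. In either case, $f$ solves the static equation
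\begin{equation}
\label{static}
(\bar{\Delta} f) \, \bar{g} - \bar{D}^2 f + f \, \text{\rm Ric} = 0.
\end{equation}
A hypersurface is star-shaped if it is a smooth graph over $S^{n-1}$. We call it mean convex if $H \geq 0$ with respect to the outward normal $\nu$.

\begin{theorem}[Brendle, Hung, Wang \cite{BHW}]
\label{thm.a}
Suppose that $\Sigma \subset M$ is star-shaped and mean convex, and let $\Omega$ be the part of $M$ enclosed by $\Sigma$. Then
\[\int_\Sigma f \, H \, d\mu - n(n-1) \int_\Omega f \, d\text{\rm vol} \geq (n-1) \, \omega^{\frac{1}{n-1}} \, \big ( |\Sigma|^{\frac{n-2}{n-1}} - |\partial M|^{\frac{n-2}{n-1}} \big ).\]
Equality occurs precisely for the coordinate spheres $S^{n-1} \times \{s\}$.
\end{theorem}

The case $m = 0$ is the hyperbolic inequality of \cite{BHW}, since there $n \int_\Omega f \, d\text{\rm vol} = \int_\Sigma \langle \bar{\nabla} f,\nu \rangle \, d\mu$.

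It is convenient to attach three numbers $P,R,a$ to $\Sigma$:
\[P = m + \frac{1}{(n-1)\omega} \int_\Sigma f \, H \, d\mu, \quad R^n = s_0^n + \frac{n}{\omega} \int_\Omega f \, d\text{\rm vol}, \quad a^{n-1} = \frac{|\Sigma|}{\omega}.\]
We also put $\Pi(s) = s^n + s^{n-2}$. The coordinate sphere of radius $s$ has $R = a = s$ and $P = \Pi(s)$. In this notation, the inequality in Theorem \ref{thm.a} reads
\begin{equation}
\label{bhw}
P \geq R^n + a^{n-2}.
\end{equation}
We will obtain it from the following stronger statement.

\begin{theorem}
\label{thm.b}
Every star-shaped, mean convex hypersurface in $M$ satisfies
\[P \geq \Pi(R) \qquad \text{and} \qquad P \geq \Pi(a).\]
Moreover, $P = \Pi(R)$ only for coordinate spheres.
\end{theorem}

Indeed, $\Pi(\max\{R,a\}) \geq R^n + a^{n-2}$, with equality only if $R = a$. So \eqref{bhw} follows, and equality in \eqref{bhw} forces $P = \Pi(R)$.

Let us describe the earlier work. The proof in \cite{BHW} evolves $\Sigma$ by inverse mean curvature flow, and uses Brendle's Heintze-Karcher inequality \cite{Brendle} to find a monotone quantity. Most of the effort goes into the limit of this quantity, which requires decay rates for the second fundamental form, an asymptotic expansion of $H$, and Beckner's Sobolev inequality \cite{Beckner}. The extensions in \cite{Chen-Li-Zhou} and \cite{GWWX} follow the same scheme. The inequality $P \geq \Pi(a)$ is due to de Lima and Gir\~ao \cite{deLima-Girao} for $m=0$, and to Ge, Wang, Wu, and Xia \cite{GWWX} in general; both papers rely on \cite{BHW}. Scheuer and Xia \cite{Scheuer-Xia} proved $P \geq \Pi(R)$ for $m = 0$, and a related inequality for $m > 0$, by establishing the smooth convergence of a locally constrained flow. For other results with $m=0$, see Harvie \cite{Harvie}, who treats outer-minimizing domains, and Wan and Wang \cite{Wan-Wang}, who use the ABP method in Minkowski spacetime under a convexity assumption.

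Our argument runs as follows. We first show that, if $H>0$, then
\begin{equation}
\label{key}
(n-1) \int_\Sigma \frac{f}{H} \, d\mu \geq \frac{\Pi(R)}{P} \, \omega \, R^n.
\end{equation}
Without the factor $\Pi(R)/P$, this would be the Heintze-Karcher inequality. Thus \eqref{key}, although elementary, is the stronger of the two exactly when the desired inequality $P \geq \Pi(R)$ fails. Along the inverse mean curvature flow, \eqref{key} implies that the ratio $q = P/\Pi(R)$ satisfies
\[\frac{dq}{dt} \leq \frac{n-2}{n-1} \, (q-1).\]
If $q(0) < 1$, then $q$ becomes negative in finite time, which is impossible since $H > 0$. So there is no limit to compute. The inequality $P \geq \Pi(a)$ then follows in a few lines.

Several ingredients are borrowed. The use of the flow and the evolution of $\int_\Sigma f H \, d\mu$ come from \cite{BHW}. Estimating the growth of volume under the flow by H\"older's inequality is a familiar device; see e.g.\ \cite{Brendle-Chodosh}. For $m=0$, Lemma \ref{lower} is a weighted isoperimetric inequality from \cite{Scheuer-Xia} and \cite{Li-Xu}, and the projection to $\mathbb{R}^n$ in its proof is taken from Li and Xu \cite{Li-Xu} (cf.\ \cite{Gibbons}). The idea of following the flow for as long as $R < a$ appears in \cite{deLima-Girao}, and our treatment of the set $\{H=0\}$ in the case of equality follows \cite{Guan-Li}. What appears to be new is the inequality \eqref{key}, with the weight \eqref{weight} that handles $m>0$, and the differential inequality for $q$.

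We use no result from the papers above. In particular, we prove the long time existence of the flow. Apart from standard variation formulas, we quote only the Euclidean isoperimetric inequality and general regularity theory for elliptic and parabolic equations.

\section{An integral inequality for star-shaped hypersurfaces}

If a star-shaped, mean convex hypersurface touches the horizon, then it coincides with the horizon by the strong maximum principle. In that case $R = a = s_0$ and $P = m = \Pi(s_0)$, so there is nothing to prove. From now on we work in the region $s > s_0$.

In terms of the coordinate $\Phi = -\int_s^\infty \frac{d\tau}{\tau f(\tau)}$, the metric takes the form $\bar{g} = s^2 \, (d\Phi \otimes d\Phi + \sigma)$. We have $\frac{ds}{d\Phi} = sf$ and
\begin{equation}
\label{f.Phi}
f_\Phi := \frac{df}{d\Phi} = s^2 + \frac{n-2}{2} \, m \, s^{2-n} \geq s^2.
\end{equation}
We write $\Sigma = \{s = \lambda(\theta)\} = \{\Phi = \varphi(\theta)\}$, so that $\nabla \lambda = \lambda f \, \nabla \varphi$. Here and below, $\nabla$, $\text{\rm div}$, $d\theta$, and subscripts $i,j$ refer to the metric $\sigma$. Put
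\[\rho = \sqrt{1+|\nabla \varphi|^2}, \qquad \tilde{\sigma}^{ij} = \sigma^{ij} - \rho^{-2} \, \varphi^i \varphi^j.\]
Then $d\mu = \lambda^{n-1} \rho \, d\theta$ and $\nu = (\lambda\rho)^{-1} (\partial_\Phi - \nabla \varphi)$. In the product metric, the graph of $\varphi$ has mean curvature $-\text{\rm div}(\nabla \varphi/\rho)$. Hence, the formula for a conformal change gives
\begin{equation}
\label{H}
\lambda H = \frac{(n-1) f}{\rho} - \text{\rm div} \Big ( \frac{\nabla \varphi}{\rho} \Big ) = \frac{(n-1) f - \tilde{\sigma}^{ij} \varphi_{ij}}{\rho}.
\end{equation}
Since $f \, d\text{\rm vol} = s^{n-1} \, ds \, d\theta$, we have
\begin{equation}
\label{R}
\int_{S^{n-1}} \lambda^n \, d\theta = \omega \, R^n.
\end{equation}

We now introduce a positive function $w$ on $\Sigma$ by
\begin{equation}
\label{weight}
w^2 = f^2 + \frac{m \, \lambda^{2-n}}{\rho}.
\end{equation}

\begin{lemma}
\label{upper}
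We have $\int_\Sigma \frac{w^2 H}{f} \, d\mu \leq (n-1) \, \omega \, P$.
\end{lemma}

\begin{proof}
By the definition of $w$,
\[\int_\Sigma \frac{w^2 H}{f} \, d\mu = \int_\Sigma f \, H \, d\mu + m \int_{S^{n-1}} \frac{\lambda H}{f} \, d\theta.\]
Inserting \eqref{H} and integrating by parts, we find
\[\int_{S^{n-1}} \frac{\lambda H}{f} \, d\theta = \int_{S^{n-1}} \Big ( \frac{n-1}{\rho} - \frac{f_\Phi \, |\nabla \varphi|^2}{f^2 \rho} \Big ) \, d\theta \leq (n-1) \, \omega. \qedhere\]
\end{proof}

\begin{lemma}
\label{lower}
We have $\int_\Sigma w \, d\mu \geq \omega \, \sqrt{R^n \, \Pi(R)}$. The inequality is strict unless $\Sigma$ is a coordinate sphere.
\end{lemma}

\begin{proof}
The radial graph $\{\lambda(\theta) \, \theta: \theta \in S^{n-1}\} \subset \mathbb{R}^n$ has area element $J \, d\theta$, where $J = \lambda^{n-1} \sqrt{1+\lambda^{-2} |\nabla \lambda|^2}$. By \eqref{R}, it encloses the same volume as a ball of radius $R$. Therefore, the Euclidean isoperimetric inequality gives $\int_{S^{n-1}} J \, d\theta \geq \omega \, R^{n-1}$. Since $\rho \geq 1$, we have
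\[w^2 \rho^2 \geq f^2 + f^2 \, |\nabla \varphi|^2 + m \, \lambda^{2-n} = \lambda^2 + 1 + \lambda^{-2} \, |\nabla \lambda|^2.\]
In other words, $w \, d\mu \geq \sqrt{\lambda^{2n} + J^2} \, d\theta$. The triangle inequality for the $\mathbb{R}^2$-valued function $(\lambda^n,J)$ now yields
\[\bigg ( \int_\Sigma w \, d\mu \bigg )^2 \geq \bigg ( \int_{S^{n-1}} \lambda^n \, d\theta \bigg )^2 + \bigg ( \int_{S^{n-1}} J \, d\theta \bigg )^2 \geq \omega^2 \, (R^{2n} + R^{2n-2}).\]
If equality holds, then $\lambda^n/J$ is constant. This ratio equals $\lambda$ at each critical point of $\lambda$, so $\max \lambda = \min \lambda$.
\end{proof}

\begin{proposition}
\label{key.prop}
If $H > 0$, then \eqref{key} holds. It is strict unless $\Sigma$ is a coordinate sphere.
\end{proposition}

\begin{proof}
Combine the two lemmas with the Cauchy-Schwarz inequality
\[\bigg ( \int_\Sigma w \, d\mu \bigg )^2 \leq \int_\Sigma \frac{w^2 H}{f} \, d\mu \; \int_\Sigma \frac{f}{H} \, d\mu. \qedhere\]
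\end{proof}

\section{The inverse mean curvature flow}

Let $\Sigma_0$ be star-shaped with $H > 0$. A family of graphs $\Sigma_t = \{\Phi = \varphi(\theta,t)\}$ has normal speed $\lambda \dot{\varphi}/\rho$. By \eqref{H}, this speed equals $1/H$ if and only if
\begin{equation}
\label{flow}
\dot{\varphi} = \frac{\rho^2}{(n-1) f - \tilde{\sigma}^{ij} \varphi_{ij}}.
\end{equation}
This equation is parabolic, so it has a smooth solution with $\dot{\varphi} > 0$ on a maximal interval $[0,T)$. We need only that $T = \infty$ and that $\rho \to 1$. Both facts are known (see \cite{BHW}, and also \cite{Gerhardt}, \cite{Urbas}, \cite{Zhou}). Since no rates are required, the estimates can be read off from the linearized equation.

\begin{lemma}
\label{estimates}
There is a constant $C$ such that, for $0 \leq t < T$,
\[\min \lambda(\cdot,0) \leq \lambda \leq C \, e^{\frac{t}{n-1}}, \qquad |\nabla \varphi| + \dot{\varphi} \leq C \, (1+t)^{-\frac{1}{2}}.\]
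If $T < \infty$, then $\dot{\varphi}$ has a positive lower bound.
\end{lemma}

\begin{proof}
The function $\lambda$ increases with $t$. At a spatial maximum, \eqref{flow} gives $\dot{\lambda} = \lambda f \dot{\varphi} \leq \frac{\lambda}{n-1}$. This proves the bounds for $\lambda$.

The linearization of \eqref{flow} has the form
\begin{equation}
\label{linear}
\dot{z} = \frac{\dot{\varphi}^2}{\rho^2} \, \big ( \tilde{\sigma}^{ij} z_{ij} - (n-1) \, f_\Phi \, z \big ) + b^i z_i
\end{equation}
for some smooth vector field $b$. As \eqref{flow} is invariant under time translations and rotations, \eqref{linear} is solved by $\dot{\varphi}$, and by $K\varphi$ for each Killing field $K$ on $S^{n-1}$. Choose $C_0$ so that $|\nabla \varphi| \leq C_0 \, \dot{\varphi}$ at $t = 0$. If $|K| \leq 1$, the solution $C_0 \, \dot{\varphi} - K\varphi$ is nonnegative initially, and therefore for all $t$. Every unit tangent vector is a value of such a field $K$, so
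\[|\nabla \varphi| \leq C_0 \, \dot{\varphi} \quad \text{on $[0,T)$}.\]
Since $f_\Phi > 0$, the maximum of $\dot{\varphi}$ is nonincreasing. Hence $\rho$ is bounded. Using \eqref{f.Phi} and \eqref{linear} once more, we obtain $\frac{d}{dt} \dot{\varphi}_{\max} \leq -c \, \dot{\varphi}_{\max}^3$ for some $c > 0$. This gives the stated decay.

Finally, if $T < \infty$, then the coefficient of $z$ in \eqref{linear} is bounded. Thus $\frac{d}{dt} \dot{\varphi}_{\min} \geq -C \, \dot{\varphi}_{\min}$, and the last assertion follows.
\end{proof}

To continue the solution, we use two standard interior estimates.

\begin{itemize}
\item[(A)] If $|\nabla \varphi|$ and $|\text{\rm div}(\nabla \varphi/\rho)|$ are at most $L$ on $S^{n-1}$, then $\|\nabla \varphi\|_{C^\alpha} \leq C$, where $\alpha>0$ and $C$ depend only on $n$ and $L$ (\cite[Theorem 13.1]{Gilbarg-Trudinger}).
\item[(B)] Let $u$ be a smooth solution of $\dot{u} = G(D^2 u,x,t)$ in a parabolic cylinder, where $G(N,x,t)$ is convex and uniformly elliptic in $N$. Assume that $|u| + |G(0,x,t)| \leq L$ and
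\[|G(N,x,t) - G(N,x',t')| \leq L \, (1+|N|) \, (|x-x'|^2 + |t-t'|)^{\frac{\beta}{2}}\]
for some $\beta>0$. Then $u$ satisfies an interior $C^{2+\gamma,1+\gamma/2}$ bound for some $\gamma>0$, depending only on these data (\cite{Krylov}, \cite{LWang}).
\end{itemize}

\begin{proposition}
\label{existence}
The solution exists for all $t \geq 0$, and $\rho \to 1$ uniformly as $t \to \infty$.
\end{proposition}

\begin{proof}
Suppose that $T < \infty$. By Lemma \ref{estimates}, $\lambda$ stays in a compact subset of $(s_0,\infty)$, $\nabla \varphi$ is bounded, and the denominator $\rho^2/\dot{\varphi}$ in \eqref{flow} stays in a compact interval $I \subset (0,\infty)$. By \eqref{H} and (A), $\varphi(\cdot,t)$ is bounded in $C^{1,\alpha}$. Since $\dot{\varphi}$ is bounded, interpolation shows that $\nabla \varphi$ is uniformly H\"older continuous in $t$ as well.

Let $\Theta: \mathbb{R} \to \mathbb{R}$ agree with $1/y$ on $I$, and extend it by its tangent lines outside $I$. Then $\Theta$ is convex, its slope lies between two negative constants, and
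\[\dot{\varphi} = \rho^2 \, \Theta \big ( (n-1) f - \tilde{\sigma}^{ij} \varphi_{ij} \big ).\]
If we regard $f$, $\rho$, $\tilde{\sigma}^{ij}$, and $\nabla \varphi$ as given H\"older continuous functions of $(\theta,t)$, then (B) applies in local coordinates. Schauder theory now bounds all derivatives of $\varphi$ on $[\frac{T}{2},T)$. So the solution extends beyond $T$, a contradiction. The statement about $\rho$ is contained in Lemma \ref{estimates}.
\end{proof}

\section{The monotonicity formula}

Consider first a variation of $\Sigma$ with arbitrary normal speed $\eta$, and write $f_\nu = \langle \bar{\nabla} f,\nu \rangle$. The mean curvature changes by $-\Delta_\Sigma \eta - (|A|^2 + \text{\rm Ric}(\nu,\nu)) \, \eta$, and the area element by $\eta H \, d\mu$. By \eqref{static}, we have $\Delta_\Sigma f + f \, \text{\rm Ric}(\nu,\nu) = -H f_\nu$. An integration by parts therefore gives
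\begin{equation}
\label{variation}
\begin{aligned}
(n-1) \, \omega \, \frac{dP}{dt} &= \int_\Sigma \big ( 2 H f_\nu + f \, (H^2 - |A|^2) \big ) \, \eta \, d\mu, \\
\omega \, R^{n-1} \, \frac{dR}{dt} &= \int_\Sigma f \, \eta \, d\mu.
\end{aligned}
\end{equation}

Now let $\Sigma_t$, $t \geq 0$, be the flow from the previous section, so that $\eta = 1/H$.

\begin{lemma}
\label{evolution}
Along the flow, $(n-1) \, \frac{dP}{dt} \leq (n-2) \, P + 2R^n$.
\end{lemma}

\begin{proof}
Since $f_\nu \, d\mu = \lambda^{n-2} f_\Phi \, d\theta$, it follows from \eqref{f.Phi} and \eqref{R} that
\[2 \int_{\Sigma_t} f_\nu \, d\mu = \omega \, \big ( 2R^n + (n-2) \, m \big ).\]
Moreover, $H^2 - |A|^2 \leq \frac{n-2}{n-1} \, H^2$, so that
\[\int_{\Sigma_t} \frac{f}{H} \, (H^2 - |A|^2) \, d\mu \leq (n-2) \, \omega \, (P-m).\]
The assertion follows by adding these and using \eqref{variation}.
\end{proof}

The right hand side in Lemma \ref{evolution} should be compared with the identity
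\begin{equation}
\label{Pi}
s \, \Pi'(s) = (n-2) \, \Pi(s) + 2s^n.
\end{equation}

\begin{proposition}
\label{monotonicity}
The ratio $q = P/\Pi(R)$ satisfies $\frac{dq}{dt} \leq \frac{n-2}{n-1} \, (q-1)$. The inequality is strict unless $\Sigma_t$ is a coordinate sphere.
\end{proposition}

\begin{proof}
In view of \eqref{variation}, the inequality \eqref{key} says that $(n-1) \, q \, \frac{dR}{dt} \geq R$. Using Lemma \ref{evolution} and \eqref{Pi}, we obtain
\begin{align*}
(n-1) \, \Pi(R) \, \frac{dq}{dt}
&= (n-1) \, \frac{dP}{dt} - (n-1) \, q \, \Pi'(R) \, \frac{dR}{dt} \\
&\leq (n-2) \, P + 2R^n - R \, \Pi'(R) \\
&= (n-2) \, (P - \Pi(R)).
\end{align*}
Strictness follows from Proposition \ref{key.prop}.
\end{proof}

\begin{corollary}
\label{volume}
If $\Sigma_0$ is star-shaped with $H > 0$, then $P \geq \Pi(R)$.
\end{corollary}

\begin{proof}
The function $e^{-\frac{n-2}{n-1} t} \, (q-1)$ is nonincreasing, and $q > 0$. Hence $q(0) - 1 \geq -e^{-\frac{n-2}{n-1} t}$ for every $t \geq 0$, so $q(0) \geq 1$.
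\end{proof}

\begin{corollary}
\label{area}
If $\Sigma_0$ is star-shaped with $H > 0$, then $P \geq \Pi(a)$.
\end{corollary}

\begin{proof}
By Corollary \ref{volume}, we may assume that $R < a$ at $t = 0$. Let $[0,t_*)$ be the maximal interval on which $R < a$. We claim that $R/a \to 1$ as $t \to t_*$. This is clear if $t_* < \infty$. If $t_* = \infty$, it follows from Proposition \ref{existence}, because H\"older's inequality gives
\[a^{n-1} = \frac{1}{\omega} \int_{S^{n-1}} \lambda^{n-1} \rho \, d\theta \leq R^{n-1} \, \max \rho.\]

Let $Q = P/\Pi(a)$. Since $\Pi(s)/s^n$ is decreasing, Corollary \ref{volume} applied to $\Sigma_t$ shows that $Q \geq \Pi(R)/\Pi(a) \geq (R/a)^n$ on $[0,t_*)$. Moreover, $|\Sigma_t| = e^t \, |\Sigma_0|$, so $(n-1) \, \frac{da}{dt} = a$. By Lemma \ref{evolution} and \eqref{Pi},
\[(n-1) \, \Pi(a) \, \frac{dQ}{dt} \leq (n-2) \, P + 2R^n - Q \, a \, \Pi'(a) = 2 \, (R^n - Q \, a^n) \leq 0\]
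on $[0,t_*)$. Therefore, $Q(0) \geq \lim_{t \to t_*} (R/a)^n = 1$.
\end{proof}

Suppose now that $\Sigma$ satisfies only $H \geq 0$. By \eqref{f.Phi} and \eqref{H}, the graph of $\varphi + \varepsilon$ has $H > 0$ for small $\varepsilon > 0$. Letting $\varepsilon \to 0$ in Corollaries \ref{volume} and \ref{area}, we obtain both inequalities in Theorem \ref{thm.b}.

Finally, assume that $H \geq 0$ and $P = \Pi(R)$. The open set $U = \{H > 0\} \subset \Sigma$ is nonempty, since by \eqref{H} it contains the maximum points of $\lambda$. Small variations with compact support in $U$ keep $\Sigma$ star-shaped and mean convex, so the first variation of $P - \Pi(R)$ vanishes for all of them. By \eqref{variation},
\[2 H f_\nu + f \, (H^2 - |A|^2) = (n-1) \, R^{1-n} \, \Pi'(R) \, f\]
on $U$, and hence on its closure. The right hand side is positive, whereas the left hand side is nonpositive wherever $H = 0$. Thus $U$ is closed, and $H > 0$ on all of $\Sigma$. We may therefore start the flow at $\Sigma$. As $q(t) \geq 1 = q(0)$, we have $\frac{dq}{dt}(0) \geq 0$. So equality holds in Proposition \ref{monotonicity} at $t = 0$, and $\Sigma$ is a coordinate sphere. This proves Theorem \ref{thm.b}, and with it Theorem \ref{thm.a}.

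\end{document}
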